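# The Gasca–Maeztu conjecture in degree six, and a counterexample to its generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $GC_6$ set in the real plane contains seven collinear nodes. This is the first open case of the Gasca–Maeztu conjecture of 1982. We also bound, in all degrees, the number of Lagrange fundamental polynomials divisible by a given line. Finally, we disprove the generalized Gasca–Maeztu conjecture of Hakopian and Rafayelyan in every degree $n\ge 12$. The common tool is the Kronecker module of a set of points in the plane.

## 1. Introduction

Let $\Pi_n$ be the space of real polynomials in $x,y$ of degree at most $n$, and let $V(f)$ be the zero set of $f$. We identify a line with its equation.

A set $Z\subset\mathbb R^2$ of $\binom{n+2}2$ *nodes* is **$n$-correct** if no nonzero element of $\Pi_n$ vanishes on it. Each $p\in Z$ then has a unique *fundamental polynomial* $f_p\in\Pi_n$, equal to $1$ at $p$ and $0$ at the other nodes. Following Chung and Yao [CY], $Z$ is a **$GC_n$ set** if every $f_p$ is a product of linear factors.

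A *$k$-line* is a line containing exactly $k$ nodes. A node $p$ *uses* a line $\ell$ if $\ell\mid f_p$. We write $U_\ell$ for the set of users of $\ell$. A curve of degree $d\le n$ contains at most $d(n+1)-\binom d2$ nodes, and is called *maximal* if it contains that many.

### Previous results

Gasca and Maeztu [GM] conjectured that every $GC_n$ set has a maximal line, that is, $n+1$ collinear nodes. This is known for $n\le3$ [GM], for $n=4$ by Busch [Bu], and for $n=5$ by Hakopian, Jetter and Zimmermann [HJZ]. For $n=6$, Hakopian, G. Vardanyan and N. Vardanyan [HVV] listed twelve ways in which the nodes of a counterexample could be distributed on the lines of a fundamental polynomial. They excluded one of the twelve.

Carnicer and Gasca [CG] proved $|U_\ell|\le\binom k2$ for a $k$-line of a $GC_n$ set, assuming the conjecture. For arbitrary $n$-correct sets this bound is known for $k\le5$ (see [HT, HK, HKV]) and for $k\ge n-1$ [BH]. The case $k=n$ of the numerical statement in Theorem 2 below is in [BH]. Its values for a hypothetical counterexample of degree six are in [HVV].

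Hakopian and Rafayelyan conjectured that an $n$-correct set whose fundamental polynomials are all reducible has a maximal curve of some degree $d$ with $1\le d\le n-1$. They proved this for $n=3$ [HR].

### New results

**Theorem 1.** *Every $GC_6$ set in $\mathbb R^2$ contains seven collinear nodes.*

**Theorem 2.** *Let $\ell$ be a $k$-line of an $n$-correct set $Z$, with $U_\ell\neq\emptyset$. Then at least one of the following holds:*

- *$|U_\ell|=\binom{r+1}2$ for some $r\le k-1$, and $U_\ell$ is the complement in $Z$ of a maximal curve;*
- *$|U_\ell|\le\binom{k-2}2+1$.*

*In particular, $|U_\ell|$ equals $\binom k2$, equals $\binom{k-1}2$, or is at most $\binom{k-2}2+1$.*

**Theorem 3.** *For every $n\ge12$ there is an $n$-correct set in $\mathbb R^2$ in which every fundamental polynomial has a linear factor, but which has no maximal curve of degree $d$ with $1\le d\le n-1$.*

The original conjecture for $n\ge7$ is not settled here.

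### Method

Iena and Leytem [IL, §§2.1, 3.1] study one-dimensional sheaves through the description of an $n$-correct set by a Kronecker module. This is an $(n+1)\times(n+2)$ matrix of linear forms whose maximal minors cut out the set. They isolate the contribution of a point $p$ by multiplying $f_p$ by two linear forms vanishing at $p$.

We use these products to attach a Kronecker submodule to every subset of $Z$. Submodules of shape $r\times(r+1)$ come from maximal curves, and all others account for few nodes. For $n=6$ this partitions a counterexample into cells of one, three or six nodes. A weighted count over the cells then contradicts Melchior's inequality. Syzygy matrices were applied to interpolation earlier in [CS], and counting the uses of lines is a method of [HJZ].

Besides Bézout's theorem and the case $n=3$ of the conjecture, we quote three results.

**Cayley–Bacharach theorem** [EGH]. If plane curves of degrees $d$ and $e$ meet in exactly $de$ distinct points, then a polynomial of degree at most $d+e-3$ vanishing at all but one of these points vanishes at all of them.

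**Melchior's inequality** [Me]. If a finite non-collinear subset of $\mathbb R^2$ has $\tau_k$ lines containing exactly $k$ of its points, then $\tau_2\ge3+\sum_{k\ge3}(k-3)\tau_k$.

**Proposition HVV** [HVV, Proposition 3.9]. In a $GC_6$ set without seven collinear nodes, the six lines used by a node cannot be ordered so that they contain, successively, $6,6,6,4,3,2$ nodes not on the earlier lines.

## 2. Blocks and Kronecker submodules

Let $Z$ be $n$-correct and let $G\ne0$ have degree $d\le n$. No nonzero element of $\Pi_{n-d}$ vanishes on $Z\setminus V(G)$. Hence

$$|Z\setminus V(G)|\ge\binom{n-d+2}{2}.\tag{1}$$

For $1\le r\le n+1$, a **block of size $r$** is a set $Y=Z\setminus V(G)$ with $\deg G=n+1-r$ and $|Y|=\binom{r+1}2$. The blocks other than $Z$ are exactly the complements of maximal curves.

A block $Y$ of size $r$ is $(r-1)$-correct. For $p\in Y$, the polynomial $f_p$ is a scalar multiple of $G$ times the fundamental polynomial of $p$ in $Y$. Thus $G=G_Y$ is the greatest common divisor of the $f_p$ with $p\in Y$. By (1), $G_Y$ is squarefree, each $f_p$ has degree exactly $n$, and each node is a block of size $1$.

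For a nonempty set $S\subset Z$, write $p=(x_p,y_p)$ and put

$$F(S)=\operatorname{span}\{f_p:p\in S\},\qquad B(S)=\operatorname{span}\{(x-x_p)f_p,\ (y-y_p)f_p:p\in S\}.$$

So $F(S)$ consists of the elements of $\Pi_n$ vanishing on $Z\setminus S$.

Let $H_j$ be the space of homogeneous polynomials of degree $j$ in $x,y$. Let $A(S)\subset H_n$ be the span of the leading forms of the $f_p$ with $p\in S$. Set

$$a(S)=\dim A(S),\qquad b(S)=\dim B(S).$$

Elements of $B(S)$ vanish on $Z$, so the nonzero ones have degree exactly $n+1$. Taking leading forms therefore identifies $B(S)$ with $H_1A(S)=xA(S)+yA(S)$.

For a nonzero subspace $W\subset H_j$ we have $xW\ne yW$, as one sees from the least power of $x$ occurring in each. Hence

$$\dim H_1W\ge\dim W+1.\tag{2}$$

**Proposition 4.** *Write $a=a(S)$ and $b=b(S)$.*

1. *We have $b\ge a+1$ and $|S|\le\binom{a+1}2$.*
2. *If $b\ge a+2$, then $|S|\le\binom a2+1$.*
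3. *A block of size $r$ has $(a,b)=(r,r+1)$. Conversely, if $b=a+1$, then $S$ lies in a block $Y$ of size $a$ with $B(Y)=B(S)$.*

*Proof.* For $j\le n$, let $A_j\subset H_j$ consist of the degree-$j$ parts of the elements of $F(S)\cap\Pi_j$. Then

$$A_n=A(S),\qquad |S|=\sum_j\dim A_j,\qquad H_1A_{j-1}\subset A_j.$$

By (2), $b\ge a+1$, and the dimensions of the $A_j$ increase strictly once they are nonzero. This proves part 1.

The surjection $A_n\oplus A_n\to H_1A_n$, $(u,v)\mapsto xu+yv$, kills $(yw,-xw)$ for every $w\in A_{n-1}$. So $\dim A_{n-1}\le2a-b$. If $b\ge a+2$, it follows that

$$|S|\le a+(a-2)+(a-3)+\dots+1=\binom a2+1.$$

This proves part 2.

For a block $Y$ of size $r$ we have $F(Y)=G_Y\Pi_{r-1}$, which gives $(a,b)=(r,r+1)$.

Conversely, suppose that $b=a+1$. Choose a basis $g_0,\dots,g_a$ of $B(S)$. Choose nodes $p_i=(x_i,y_i)\in S$, $1\le i\le a$, such that the leading forms of the $f_{p_i}$ are a basis of $A(S)$. Write

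$$(x-x_i)f_{p_i}=\sum_j\alpha_{ij}g_j,\qquad (y-y_i)f_{p_i}=\sum_j\gamma_{ij}g_j.$$

The $a\times(a+1)$ Kronecker module

$$\Phi=\big((x-x_i)\gamma_{ij}-(y-y_i)\alpha_{ij}\big)_{ij}$$

annihilates the column $(g_j)$. The matrix $(\gamma_{ij})$ has rank $a$, so some maximal minor of $\Phi$ has a nonzero coefficient of $x^a$. Hence the kernel of $\Phi$ over $\mathbb R(x,y)$ is spanned by its vector of signed maximal minors.

Divide these minors by their greatest common divisor to obtain $\Delta_0,\dots,\Delta_a\in\Pi_a$. Then $g_j=G\Delta_j$ for a polynomial $G$. The $\Delta_j$ have a common degree and linearly independent leading forms, because the $g_j$ do. There are $a+1$ of them, so that degree is $a$ and their leading forms span $H_a$. In particular, $\deg G=n+1-a$.

Put $Y=Z\setminus V(G)$. The $\Delta_j$ vanish on $Y$, and modulo them every polynomial is congruent to an element of $\Pi_{a-1}$. Hence $|Y|\le\binom{a+1}2$, and (1) shows that $Y$ is a block of size $a$.

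For $p\in S$, the polynomial $G$ divides both $(x-x_p)f_p$ and $(y-y_p)f_p$. So $G\mid f_p$, and therefore $p\in Y$. Finally, $B(S)\subset B(Y)$, and both spaces have dimension $a+1$. ∎

**Proof of Theorem 2.** Every element of $B(U_\ell)$ is divisible by $\ell$. The quotient lies in $\Pi_n$ and vanishes on $Z\setminus\ell$. Thus $B(U_\ell)\subset\ell\,F(Z\cap\ell)$, and $b(U_\ell)\le k$.

If $b(U_\ell)\ge a(U_\ell)+2$, Proposition 4(2) gives the second alternative. Otherwise $U_\ell$ lies in a block $Y$ of size at most $k-1$ with $B(Y)=B(U_\ell)$. Then $\ell$ divides every element of $B(Y)$, so it divides $f_p$ for every $p\in Y$. Hence $U_\ell=Y$. ∎

**Lemma 5.** *Two blocks $Y,Y'$ of sizes $r,r'$ with a common node lie in a block of size at most $r+r'-1$.*

*Proof.* Put $j=\dim(A(Y)\cap A(Y'))\ge1$, so that $a(Y\cup Y')=r+r'-j$. By (2), the spaces $H_1A(Y)$ and $H_1A(Y')$ meet in dimension at least $j+1$. Hence $b(Y\cup Y')\le r+r'-j+1$. Now apply parts 1 and 3 of Proposition 4. ∎

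## 3. Proof of Theorem 1

Suppose that $Z$ is a $GC_6$ set with at most six nodes on every line. It has $28$ nodes. Maximal curves of degrees $1,2,3,4,5$ contain $7,13,18,22,25$ nodes respectively. Every maximal curve divides a fundamental polynomial, so it is a union of distinct lines.

### 3.1. Cells

There is no maximal line or conic. A maximal cubic would consist of three $6$-lines, no two sharing a node, and its complement would be a $GC_3$ set. That set has four collinear nodes, and any of its other six nodes would contradict Proposition HVV. So there is no maximal cubic.

Thus every block other than $Z$ has size at most $3$. Call the inclusion-maximal ones **cells**. By Lemma 5, the cells partition $Z$. A cell of size $1$, $2$ or $3$ is called a **single**, a **triangle** or a **hexad**. It has $1$, $3$ or $6$ nodes respectively. If there are $s$ singles, $t$ triangles and $h$ hexads, then

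$$s+3t+6h=28.$$

The **outer lines** of a cell $Y$ are the factors of $G_Y$. They avoid $Y$, cover $Z\setminus Y$, and are used by every node of $Y$. A single has six outer lines, a triangle five, and a hexad four.

**Lemma 6.** *Let $\ell$ be an outer $k$-line of a cell $Y$ of size $r$.*

1. *We have $k\ge r+2$.*
2. *Either $U_\ell=Y$, or $|U_\ell|$ is at most $1,2,4,7$ for $k=3,4,5,6$ respectively.*
3. *If $\ell$ is outer for two triangles, then $k=6$ and $U_\ell$ is their union.*

*Proof.* If $k\le r+1$, then $G_Y/\ell$ misses at most $\binom{r+2}2$ nodes. By (1), these form a block of size $r+1$ containing $Y$, which is impossible. This proves part 1. Part 2 follows from Theorem 2 and the maximality of $Y$.

For part 3, let $Y,Y'$ be the triangles. Part 2 gives $k=6$. Write $G_Y=\ell Q$ and $G_{Y'}=\ell Q'$. The $16$ nodes outside $\ell\cup Y\cup Y'$ lie on both quartics $Q$ and $Q'$.

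Suppose that the quartics have exactly $j$ common lines. The other $4-j$ lines of $Q$ cover the non-collinear set $Y'$, so $j\le2$. The common lines together with $\ell$ contain at least $22-(4-j)^2$ nodes. For $j=1$ or $2$ this would give a maximal conic or cubic. Thus $j=0$, and the $16$ nodes are the complete intersection of $Q$ and $Q'$. If one of them, $q$, used $\ell$, then the quintic $f_q/\ell$ would contradict the Cayley–Bacharach theorem. ∎

For a $k$-line $\ell$ with $k\ge2$, put $c(\ell)=(k-2)(k+3)$. Thus

$$c(\ell)=0,\ 6,\ 14,\ 24,\ 36\qquad\text{for }k=2,3,4,5,6.$$

Counting ordered pairs of nodes gives $\sum_k k(k-1)\tau_k=756$. Substituting Melchior's inequality for $\tau_2$ yields

$$\sum_\ell c(\ell)\le750.\tag{3}$$

Here and below, sums run over lines with at least two nodes.

### 3.2. There is a hexad

Suppose that $h=0$. Let each single place a charge of $9/2$ on each of its outer lines. Let each triangle place $14$ on each of its outer $4$-lines, and $18$ on each of its other outer lines.

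By Lemma 6, a $k$-line receives at most $0,\ 9/2,\ 14,\ 45/2,\ 36$ for $k=2,3,4,5,6$ respectively. So every line $\ell$ receives at most $c(\ell)$.

A single places $27$ in total. The five outer lines of a triangle cover $25$ nodes, so at most two of them are $4$-lines. A triangle therefore places at least $82$. The total charge is at least $27s+82t\ge27\cdot28=756$, contradicting (3). Hence $h\ge1$.

### 3.3. The geometry of hexads

A hexad $Y$ is a $GC_2$ set. Call a line **inner** for $Y$ if it contains three nodes of $Y$. Such a line is used by the other three nodes of $Y$.

Every node of $Y$ lies off some inner line, because the two lines of its fundamental conic cover five nodes. Any two inner lines share a node of $Y$, because $Y$ is not on a conic. It follows that $Y$ consists of three non-collinear *vertices* $v_1,v_2,v_3$ and three nodes $u_1,u_2,u_3$, with $u_i$ on the line through the two vertices other than $v_i$.

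So $Y$ has at least three inner lines. The lines containing exactly two nodes of $Y$ are:

- the three **cevians** $v_iu_i$;
- the three **chords** $u_iu_j$, unless $u_1,u_2,u_3$ are collinear, in which case there are no chords.

Any two chords share a node, and no chord contains a vertex. The chord $u_1u_2$ is used by $v_3$, whose fundamental conic in $Y$ is $(v_1v_2)(u_1u_2)$. The same holds for the other chords.

**Lemma 7.**

1. *The outer lines of a hexad are $5$- or $6$-lines, and at least two are $6$-lines. None of them is outer for a triangle or for another hexad.*
2. *An outer $k$-line of a hexad contains exactly $k-4$ nodes of each other hexad.*
3. *A $6$-line contains at least two nodes of each hexad for which it is not outer. It contains at least one node of each triangle for which it is not outer.*
4. *We have $2h+t\le8$.*
5. *Suppose that $h\ge2$ and $2h+t=8$. Then each hexad has two outer $5$-lines and two outer $6$-lines, and no two of these four lines share a node. Outer $5$-lines of different hexads meet at singles. No single uses an outer $6$-line of a hexad.*
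6. *We have $h\le3$.*

*Proof.* Part 1 follows from Lemma 6, since the four outer lines cover $22$ nodes.

For two hexads, the $16$ nodes outside both must be the $16$ intersection points of their two sets of outer lines. This gives part 2.

A line that is not outer for a cell $Y$ contains at most $\deg G_Y$ nodes outside $Y$. This gives part 3. Applying part 3 to an outer $6$-line of a hexad gives $2(h-1)+t\le6$, which is part 4.

In part 5 this last inequality is an equality. So no single lies on an outer $6$-line of a hexad. Also $s=4$. Each single therefore lies on an outer $5$-line of every hexad. Consequently each hexad has exactly two outer $5$-lines, and for any two hexads the four intersection points of these lines are the singles. Since $5+5+6+6=22$, the outer lines of a hexad share no nodes.

Let $\mu,\mu'$ be the outer $6$-lines of a hexad, and let $\lambda,\lambda'$ be its outer $5$-lines. Suppose that a single $q\in\lambda$ uses $\mu$. The quintic $f_q/\mu$ has six zeros on $\mu'$, five further zeros on $\lambda'$, and four further zeros on $\lambda$. Dividing successively by these lines gives $\lambda\mid f_q$, contradicting $f_q(q)=1$. This proves part 5.

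If $h=4$, then $t=0$ and part 5 applies. There would be eight distinct outer $5$-lines, each joining two of the four singles. This is impossible, which proves part 6. ∎

### 3.4. A second system of charges

We now replace the charges of §3.2 by the following ones.

| Cell | Charge on each outer $k$-line | Charge on each inner line | Total placed |
|---|---|---|---|
| single | $6$ | none | $36$ |
| triangle | $4k-2$ | none | at least $4\cdot25-10=90$ |
| hexad | $6k-6$ | $6$ | at least $6\cdot22-24+18=126$ |

Let $\beta(\ell)$ be $c(\ell)$ minus the total charge on $\ell$, and put $\Sigma=\sum_\ell\beta(\ell)$. By (3),

$$\Sigma\le750-36s-90t-126h=90h+18t-258.\tag{4}$$

Let $w(\ell)$ be the number of hexads for which $\ell$ is a chord. Each such hexad contains a user of $\ell$ but places no charge on $\ell$.

Call a $6$-line **free** if it is neither outer nor inner for any hexad. By Lemma 7(3), a free line is a cevian or a chord of every hexad.

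**Lemma 8.**

1. *If $\ell$ is not free, then $\beta(\ell)\ge0$.*
2. *Let $\ell$ be an outer $6$-line of a hexad or an outer $5$-line of a triangle. Then $\beta(\ell)\ge6w(\ell)$. If no single uses $\ell$, then $\beta(\ell)=6$.*
3. *If $\ell$ is free, then $\beta(\ell)\ge6w(\ell)-10$.*

*Proof.* We use Lemma 6 throughout.

In part 2, the given cell places $c(\ell)-6$ on $\ell$, and $\ell$ has at most one further user. If that user is a single, then $\beta=w=0$. Otherwise $\beta=6$ and $w\le1$.

In part 3, the line is outer for at most two triangles.

- If it is outer for none, then $\beta\ge36-6(7-w)=6w-6$.
- If it is outer for one, then $\beta\ge36-22-6(4-w)=6w-10$.
- If it is outer for two, it has no other users, so $w=0$ and $\beta=-8$.

For part 1, suppose first that the $k$-line $\ell$ is inner for a hexad $Y$. By Lemma 7(2) it is outer for no hexad. If it is outer for no cell, its charge is at most $6\lfloor k/3\rfloor\le c(\ell)$. Otherwise it has three users in $Y$ and a user in another cell, so $k\ge5$. For $k=5$ its charge is at most $12$. For $k=6$ it has at most four users outside $Y$, so its charge is at most $6+22+6=34$.

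Now suppose that $\ell$ is inner for no hexad. For $k=2,3,4,5$ its charge is at most $0,6,14,24$ respectively. If $k=6$ and $\ell$ is not free, part 2 applies. ∎

It remains to contradict (4) for $h=1,2,3$.

### 3.5. One or two hexads

Fix a hexad $Y$. By Lemma 8, each of its cevians has $\beta\ge-10$, each of its chords has $\beta\ge-4$, and every other line has $\beta\ge0$. Hence

$$\Sigma\ge-42.\tag{5}$$

If $h=1$, then $t\le6$ and (4) gives $\Sigma\le-60$, a contradiction.

Let $h=2$, and let $Y'$ be the other hexad. Then $t\le4$. Take two outer $6$-lines of $Y'$. By Lemma 7(2) and Lemma 8(2), each is either a cevian of $Y$ with $\beta\ge0$ or a chord of $Y$ with $\beta\ge6$. Each therefore improves (5) by $10$, so $\Sigma\ge-22$. For $t\le3$ this contradicts (4), which gives $\Sigma\le-24$.

For $t=4$, Lemma 7(5) applies. Each of the four outer $6$-lines of the hexads has $\beta=6$. The two belonging to $Y'$ share no node, so at least one of them is a cevian of $Y$. Hence there are at most four free lines, and at most two of these are cevians of $Y$. Therefore

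$$\Sigma\ge24-2\cdot10-2\cdot4=-4.$$

But (4) gives $\Sigma\le-6$, a contradiction.

### 3.6. Three hexads

Now $t\le2$, and (4) reads

$$\Sigma\le12+18t.\tag{6}$$

No $6$-line is inner for a hexad, since by Lemma 7(2) and 7(3) it would contain at least $3+2+2$ nodes. So every $6$-line is free or is outer for a hexad.

We also need the following observation.

$(*)$ *For each triangle $T$ and each hexad $Y$, some outer line of $T$ is a cevian or a chord of $Y$. An outer line of $T$ that is a chord has at least five nodes.*

Indeed, the five outer lines of $T$ cover $Y$, so one of them contains at least two nodes of $Y$. If it were inner, it would have at least six users lying in more than one cell. It would then be a $6$-line, which we have just excluded. The second assertion holds because an outer $4$-line of $T$ has no users outside $T$.

**The case $t=2$.** Lemma 7(5) applies, so the six outer $6$-lines of the hexads contribute $36$ to $\Sigma$.

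A vertex of one hexad lies on an outer line of each of the other two hexads. These lines are not both $5$-lines, since the vertex is not a single. So one of them is a $6$-line, and by Lemma 7(2) it is the cevian through that vertex. Thus every cevian of every hexad is outer for another hexad.

It follows that every free line has $w=3$ and $\beta\ge8$. In particular, $\beta\ge0$ for all lines.

By $(*)$ and Lemma 7(1), the outer lines of each triangle include a chord of each hexad. If one of these chords is free, it contributes at least $8$. Otherwise they are $5$-lines and together contribute at least $18$. By Lemma 6(3), no chord is outer for both triangles. Hence $\Sigma\ge36+8+8=52$, whereas (6) gives $\Sigma\le48$.

**The case $t\le1$.** Let $e$ be the number of free lines. For each hexad, at least $4+e$ of its cevians and chords are $6$-lines: the outer $6$-lines of the other two hexads, and the free lines. Hence $e\le2$, and at least $1+e$ of these lines are chords. By Lemma 8,

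$$\sum_{6\text{-lines }\ell}\beta(\ell)\ge18(1+e)-10e=18+8e.\tag{7}$$

All other lines have $\beta\ge0$. So (7) contradicts (6) if $t=0$ or $e=2$. We may assume that there is exactly one triangle $T$ and that $e\le1$. By (6), $\Sigma\le30$.

Suppose that no outer line of $T$ is free. Then none is a $6$-line, so $(*)$ supplies one more cevian or chord for each hexad. Each hexad now has at least $2+e$ chords among the $6$-lines and the outer $5$-lines of $T$. Lemma 8 gives $\Sigma\ge18(2+e)-10e\ge36$, a contradiction.

So $e=1$, and the free line $\mu$ is outer for $T$. The other four outer lines of $T$ have at most five nodes each, and they cover the $19$ nodes outside $T\cup\mu$. One of them, $\lambda$, is therefore a $5$-line sharing no node with $\mu$.

We claim that no single $q$ uses $\lambda$. Suppose that one does. All six nodes of $\mu$ lie in hexads, so they are zeros of the quintic $f_q/\lambda$. Thus

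$$f_q=\lambda\mu Q,\qquad G_T=\lambda\mu C,\qquad \deg Q=4,\quad\deg C=3.$$

The $13$ nodes outside $\lambda\cup\mu\cup T\cup\{q\}$ lie on both $Q$ and $C$. Let $j$ be the number of common lines of $Q$ and $C$. Since $C(q)=0\ne Q(q)$, we have $j\le2$. The common lines contain at least $13-(4-j)(3-j)$ of these $13$ nodes.

- For $j=0$ this is absurd.
- For $j=1$ it gives seven collinear nodes.
- For $j=2$, the common lines together with $\lambda$ and $\mu$ contain at least $22$ nodes. They form a maximal quartic dividing $G_T$. So $T$ lies in a block of size $3$, although $T$ is a cell.

This proves the claim. By Lemma 8(2), $\beta(\lambda)=6$. With (7) we obtain $\Sigma\ge26+6=32>30$. This contradiction completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 3

Fix $n\ge12$ and put $m=n-8$. Call a finite set *$j$-independent* if $\Pi_j$ interpolates arbitrary data on it.

### The construction

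Take twelve real lines, no two parallel and no three concurrent. Divide them into three groups of four. In group $i$, call one line $\ell_i$, and let $E_i$ be the product of the other three. Put

$$Q=\prod_{i=1}^3\ell_iE_i,\qquad Q_i=Q/(\ell_iE_i).$$

Let $X_0$ be the set of the $48$ intersection points of lines from different groups. Each of the twelve lines contains eight of them.

For each $i$, let $P_i$ be a product of $m-1$ further general lines. The set $D_i=V(E_i)\cap V(P_i)$ has $3(m-1)$ points, each on exactly one of the twelve lines. It is $m$-independent: a point of $D_i$ is separated from the others by the product of the $m$ lines of $E_iP_i$ that miss it.

The space $P_i\Pi_1+E_i\Pi_{m-3}\subset\Pi_m$ vanishes on $D_i$. The restrictions of $P_i$ and $E_i$ to $\ell_i$ are coprime, and the second has degree $3$. So the restriction of this space to $\ell_i$ has dimension $2+(m-2)=m$. Choose a set $L_i$ of $m$ points on $\ell_i$, off the other eleven lines, on which the space interpolates arbitrary data. Then $D_i\cup L_i$ is $m$-independent.

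The set

$$X=X_0\cup\bigcup_{i=1}^3(D_i\cup L_i)$$

is $n$-independent. Indeed, products of ten of the twelve lines interpolate arbitrary data on $X_0$. Elements of $Q_i\Pi_m$ then adjust the values on $D_i\cup L_i$ without changing the other values.

Complete $X$ to a set $Z$ of $\binom{n+2}2$ nodes by adding real points whose coordinates are algebraically independent over the field generated by the coordinates of $X$. Call the added nodes *generic*. If a nonzero space of polynomials is defined over the field generated by the coordinates of the other nodes, it does not vanish identically at a generic node. Adding the generic nodes one at a time therefore shows that $Z$ is $n$-correct.

Each $\ell_i$ contains exactly $n$ nodes, and each line of $E_i$ contains exactly $n-1$.

### Every node uses a line

The set $Z\setminus\ell_i$ has $\dim\Pi_{n-1}+1$ nodes, and no nonzero element of $\Pi_{n-1}$ vanishes on it. So evaluation maps $\Pi_{n-1}$ onto a hyperplane of $\mathbb R^{Z\setminus\ell_i}$.

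The $3(n-1)$ nodes on $E_i$ are its complete intersection with the curve $P_iQ_i$ of degree $n-1$. By the Cayley–Bacharach theorem, they are not $(n-1)$-independent. The equation of the hyperplane therefore involves only these nodes.

Hence, for each node $q\notin V(\ell_iE_i)$, some $g\in\Pi_{n-1}$ is nonzero at $q$ and vanishes on the rest of $Z\setminus\ell_i$. Then $f_q$ is a scalar multiple of $\ell_ig$. No node lies on all three quartics $\ell_iE_i$, so every node uses at least one of $\ell_1,\ell_2,\ell_3$.

### There is no maximal curve of degree less than $n$

Suppose that $G$ is a maximal curve of degree $d$, with $1\le d\le n-1$. Let $Y=Z\setminus V(G)$, a block of size $r=n+1-d$.

We first show that $G$ contains no generic node. Suppose that it contains such a node $z$. The space of elements of $\Pi_{n-1}$ vanishing on $Z\setminus(Y\cup\{z\})$ contains $G$, so it is nonzero. By genericity, it has an element $g$ with $g(z)\ne0$. Compare the parts of degree $n$ in

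$$g=g(z)f_z+\sum_{p\in Y}g(p)f_p.$$

This gives $A(Y\cup\{z\})=A(Y)$. By Proposition 4(1), $|Y|+1\le\binom{r+1}2=|Y|$, which is absurd.

Thus $Q$ vanishes on $Z\setminus Y$. Since $\deg Q=12\le n$, we get $Q\in F(Y)=G\Pi_{r-1}$. So $G$ is a product of $d$ of the twelve lines.

Suppose that $G$ contains $\epsilon_i\in\{0,1\}$ copies of $\ell_i$ and $j_i\in\{0,1,2,3\}$ lines of $E_i$. Two of the twelve lines meet at a node exactly when they belong to different groups. Therefore

$$d(n+1)-\binom d2-|Z\cap V(G)|=\sum_{i=1}^3\left[\epsilon_i+2j_i-\binom{\epsilon_i+j_i}2\right].$$

For $j_i=0,1,2,3$, the bracket equals $0,2,3,3$ if $\epsilon_i=0$, and $1,2,2,1$ if $\epsilon_i=1$. Since $d\ge1$, the sum is positive. So $G$ is not maximal, and Theorem 3 follows. ∎

In these examples each $n$-line $\ell_i$ has exactly $\binom{n-2}2+1$ users, and they do not form a block. The second bound in Theorem 2 is therefore sharp for every $k\ge12$.

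## References

[BH] V. Bayramyan, H. Hakopian, *On a new property of $n$-poised and $GC_n$ sets*, arXiv:1602.03338.

[Bu] J. R. Busch, *A note on Lagrange interpolation in $\mathbb R^2$*, Rev. Un. Mat. Argentina 36 (1990), 33–38.

[CG] J. M. Carnicer, M. Gasca, *On Chung and Yao's geometric characterization for bivariate polynomial interpolation*, in Curve and Surface Design: Saint-Malo 2002, Nashboro Press, 2003.

[CS] J. M. Carnicer, T. Sauer, *Observations on interpolation by total degree polynomials in two variables*, arXiv:1610.01850.

[CY] K. C. Chung, T. H. Yao, *On lattices admitting unique Lagrange interpolations*, SIAM J. Numer. Anal. 14 (1977), 735–743.

[EGH] D. Eisenbud, M. Green, J. Harris, *Cayley–Bacharach theorems and conjectures*, Bull. Amer. Math. Soc. 33 (1996), 295–324.

[GM] M. Gasca, J. I. Maeztu, *On Lagrange and Hermite interpolation in $\mathbb R^k$*, Numer. Math. 39 (1982), 1–14.

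[HJZ] H. Hakopian, K. Jetter, G. Zimmermann, *The Gasca–Maeztu conjecture for $n=5$*, Numer. Math. 127 (2014), 685–713.

[HK] H. Hakopian, H. Kloyan, *On the dimension of spaces of algebraic curves passing through $n$-independent nodes*, arXiv:1903.10874.

[HKV] H. Hakopian, H. Kloyan, D. Voskanyan, *On plane algebraic curves passing through $n$-independent nodes*, arXiv:2105.13863.

[HR] H. Hakopian, L. Rafayelyan, *On a generalization of the Gasca–Maeztu conjecture*, New York J. Math. 21 (2015), 351–367.

[HT] H. Hakopian, S. Toroyan, *On the uniqueness of algebraic curves passing through $n$-independent nodes*, New York J. Math. 22 (2016), 441–452.

[HVV] H. Hakopian, G. Vardanyan, N. Vardanyan, *On the Gasca–Maeztu conjecture for $n=6$*, J. Contemp. Math. Anal. 58 (2023); arXiv:2208.06784, whose numbering we follow.

[IL] O. Iena, A. Leytem, *On the singular sheaves in the fine Simpson moduli spaces of $1$-dimensional sheaves*, arXiv preprint, November 2015.

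[Me] E. Melchior, *Über Vielseite der projektiven Ebene*, Deutsche Math. 5 (1941), 461–475.
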